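\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\DeclareMathOperator{\WF}{WF}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}
\title[Vanishing of twisted Poincar\'e series]{A short proof of the vanishing at zero of twisted Poincar\'e series on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humbert, Lefeuvre, Mu\~noz-Thon and Tao proved that the Poincar\'e series of a closed Anosov surface, twisted by a generic irreducible representation or by a non-trivial irreducible unitary one, vanishes at $s=0$. We give a short proof. By Stokes' formula, a series which does not vanish at zero yields a non-zero solution of three linear equations. The representations admitting such a solution form a proper analytic subset of the representation variety. No resonance multiplicity, cohomology group or intersection number has to be computed.
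\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}
In all that follows, $(\Sigma,g)$ is a closed, connected, oriented surface whose geodesic flow $\varphi_t$ on the unit tangent bundle $M:=S\Sigma$ is Anosov.

\subsubsection{Poincar\'e series}
For $r\geq 1$, write $\cM_r:=\mathrm{Hom}(\pi_1(\Sigma),\mathrm{GL}_r(\CC))$, and $\cM_r^{\mathrm{irr}}$ for the open subset of irreducible representations. Each $\rho\in\cM_r$ defines a flat bundle $E_\rho\to\Sigma$, whose sections are the maps $f\colon\widetilde\Sigma\to\CC^r$ on the universal cover satisfying $f(\gamma z)=\rho(\gamma)f(z)$. Its parallel sections are the vectors fixed by $\rho$.

Let $\mathcal P_{x,y}$ be the set of geodesic arcs from $x$ to $y$, the constant arc being counted if $x=y$. An arc $\gamma$ has a length $\ell_g(\gamma)$ and a parallel transport $\tau_\rho(\gamma)\colon E_\rho(x)\to E_\rho(y)$. The \emph{twisted Poincar\'e series} is
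\[
\eta_{g,\rho,x,y}(s):=\sum_{\gamma\in\mathcal P_{x,y}}e^{-s\ell_g(\gamma)}\tau_\rho(\gamma),\qquad \Re(s)\gg1.
\]
It continues meromorphically to $\CC$, as we reprove in Proposition \ref{prop:mero}.

\subsubsection{Generic value at $0$}
We prove the following statement.

\begin{thm}
\label{theo:main}
There is a closed complex analytic subset $\cZ_g\subset\cM_r$, invariant by conjugation and of codimension $\geq1$, such that:
\begin{enumerate}
\item for all $\rho\notin\cZ_g$ and $x,y\in\Sigma$, the function $\eta_{g,\rho,x,y}$ is holomorphic at $0$ and
\[
\eta_{g,\rho,x,y}(0)=0;
\]
\item a unitary representation with no non-zero fixed vector does not lie in $\cZ_g$.
\end{enumerate}
\end{thm}

In particular, $\mathcal V_g:=\cM_r^{\mathrm{irr}}\setminus\cZ_g$ is open and invariant by conjugation, it contains every non-trivial irreducible unitary representation, and its complement in $\cM_r^{\mathrm{irr}}$ has complex codimension $\geq1$. This is the theorem of Humbert, Lefeuvre, Mu\~noz-Thon and Tao \cite[Theorem 1]{HLMT26}.\footnote{We read ``dimension'' in that statement as ``codimension'', in line with the abstract of \cite{HLMT26}.}

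\subsection{Related works}
Dang and Rivi\`ere \cite{DR24} continued the untwisted series by applying the resolvent of the flow to integration currents. For distinct points of a negatively curved surface, they found the value $1/\chi(\Sigma)$ at zero. Chaubet \cite{Cha22} treated surfaces with boundary.

The proof in \cite{HLMT26} follows \cite{DR24}. It reduces the value at zero to a twisted linking number, which is evaluated with explicit primitives, first for $x\neq y$ and then for $x=y$. A second proof, sketched in \cite[\S4.3]{HLMT26}, shows that the value is parallel in $y$. That sketch is the closest argument to ours, and we borrow from it the idea of differentiating in $y$. Both proofs rest on the theorem of Humbert and Tao \cite[Theorem 2]{HT26}, which determines the generalized resonant spaces at zero for generic $\rho$.

We do not use that theorem, but we follow \cite{HT26} in passing from unitary to generic representations by analyticity and \cite{RBC96}. Our unitary case adapts the integration by parts with which Dyatlov and Zworski \cite[\S3]{DZ17} excluded Jordan blocks; see \cite{CP20,HT26} for twisted versions.

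\subsection{Strategy of the proof}
The orbits leaving $S_x\Sigma$ sweep out a half-cylinder in $M$. Weighted by $e^{-st}$, it defines a current $w(s)$ whose fiber integral $\pi_*w(s)$ is the Poincar\'e series, seen as a continuous function of $y$ (\S\ref{sec:fiber}). The diagonal therefore needs no special treatment.

The main observation (\S\ref{sec:value}) is that the pair $(sw(s),\pi_*w(s))$ either vanishes at $s=0$, or has a leading Laurent coefficient $(u,h)$ solving
\[
du=0,\qquad \iota_Xu=0,\qquad dh=\pi_*(\alpha\wedge u).
\]
Here $X$ is the geodesic vector field and $\alpha$ is the contact form. Poles of every order and non-zero values are thus obstructed by the same system, and generalized resonant states never appear. We define $\cZ_g$ by the existence of a non-zero solution. In \S\ref{sec:proof}, we show that there is none in the unitary case, and that $\cZ_g$ is analytic because the solutions form the kernel of one holomorphic family of operators.

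Besides standard facts on Anosov surfaces and wavefront sets, we quote two results: the general Fredholm theory of Anosov flows (Proposition \ref{prop:fredholm}) and the irreducibility of the variety $\cM_r$.

\section{Preliminaries}

\subsection{Unit tangent bundle}

\subsubsection{Dynamical splittings}
Let $\pi\colon M\to\Sigma$ be the projection, $\sigma_\theta$ the rotation of the fibers by the angle $\theta$, and $V$ the generator of $\sigma_\theta$. The contact form satisfies $\alpha(X)=1$, $\alpha(V)=0$ and $\iota_Xd\alpha=0$. We equip $M$ with the invariant volume form $\alpha\wedge d\alpha$.

We have $\ker\alpha=E_s\oplus E_u$, where $d\varphi_t|_{E_s}$ and $d\varphi_{-t}|_{E_u}$ are $O(e^{-\vartheta t})$ as $t\to+\infty$, for some $\vartheta>0$. Let $E_s^*$, $E_u^*$ and $V^\perp$ be the annihilators of $\RR X\oplus E_s$, $\RR X\oplus E_u$ and $V$ in $T^*M\setminus0$. An Anosov surface has no conjugate points, and $V$ is nowhere tangent to $E_s$ or $E_u$; see \cite{Kli74} or \cite[Theorems 13.3.6 and 13.3.10]{Lef}. In particular, $E_u^*\cap V^\perp=\emptyset$.

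\subsubsection{Integration along the fibers}
We write $E$ for $E_\rho$ and its pullback to $M$, and $d$ for the twisted exterior derivative. Currents are $E$-valued forms with distributional coefficients. They are tested against smooth $E^*$-valued forms $\beta$. Integration along the fibers is defined by $\int_\Sigma\pi_*u\wedge\beta=\int_Mu\wedge\pi^*\beta$. For $u$ of degree $1$, integration by parts gives
\begin{equation}
\label{eq:dpi}
d\pi_*u=-\pi_*du.
\end{equation}
Fiber integrals only see the singularities lying in $V^\perp$: if $u$ is microlocally in the Sobolev space $H^N$ near $V^\perp$, then $\pi_*u\in H^N$. So $\pi_*u$ is smooth when $\WF(u)\subset E_u^*$.

\subsection{Twisted Pollicott--Ruelle resolvent}
Let $\cL:=d\iota_X+\iota_Xd$, acting on currents of a fixed degree. Then $e^{-t\cL}$ is the pullback by $\varphi_{-t}$, combined with parallel transport.

\subsubsection{Anisotropic spaces}
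Fix $m\in C^\infty(T^*M\setminus0;[-1,1])$, homogeneous of degree $0$, non-increasing along the lifted flow, equal to $-1$ near $E_u^*$ and to $1$ near $E_s^*\cup V^\perp$. Such a function exists: by \cite[\S3.2.2]{Dya23}, one can have $m=1$ outside any given conic neighborhood of $E_u^*$.

For $N\geq2$, let $\cH\subset H^{-N}$ be the Sobolev space of variable order $Nm$. It is a Hilbert space in which smooth forms are dense and on which smooth bundle maps are bounded. By the choice of $m$:
\begin{itemize}
\item[(a)] $\cH$ contains every $u\in H^{-N}$ with $\WF(u)$ in the interior of $\{m=-1\}$;
\item[(b)] $\pi_*\colon\cH\to H^N(\Sigma)\subset C^0(\Sigma)$ is bounded.
\end{itemize}
We give $\cH_\cL:=\{u\in\cH:\cL u\in\cH\}$ the graph norm.

\subsubsection{Resolvent}
The next statement holds for any lift of an Anosov flow to a vector bundle. Item (1) is due to \cite{FS11} and \cite[\S3.2]{DZ16}, with the explicit half-plane from \cite{Dya23}. For (2) and (3), see \cite[\S2.2]{DZ17}.

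\begin{prop}
\label{prop:fredholm}
Assume that $\|e^{-t\cL}\|_{C^0\to C^0}=O(e^{at})$ for $t\geq0$, and that $\vartheta N>a$.
\begin{enumerate}
\item On $\{\Re(s)>a-\vartheta N\}$, the operator $\cL+s\colon\cH_\cL\to\cH$ is Fredholm and has a meromorphic inverse $R(s)$. For $\Re(s)\gg1$, $R(s)=\int_0^\infty e^{-st}e^{-t\cL}dt$.
\item A current $u$ with $\cL u=0$ lies in $\cH$ if and only if $\WF(u)\subset E_u^*$.
\item For smooth $f$, the Laurent coefficients of $R(s)f$ at $0$ have wavefront set in $E_u^*$.
\end{enumerate}
The same is true of $-\cL$, after exchanging the roles of $E_u^*$ and $E_s^*$.
\end{prop}

We always take $N$ large enough for this proposition to apply.

\section{Expressing the Poincar\'e series as a fiber integral}
\label{sec:fiber}

Fix $\rho\in\cM_r$, $x\in\Sigma$ and $\xi\in E(x)$. We denote by $\eta(s)$ the section $y\mapsto\eta_{g,\rho,x,y}(s)\xi$.

\subsection{The weighted half-cylinder}
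Orient $\mathcal C:=[0,\infty)\times S_x\Sigma$ by $dt\wedge d\theta$, and consider the immersion
\[
\Phi\colon\mathcal C\to M,\qquad\Phi(t,v):=\varphi_t(v).
\]
Then $\pi\Phi(t,v)=\exp_x(tv)$. Moreover $\Phi^*\alpha=dt$, since $\alpha(X)=1$ and $\alpha(d\varphi_tV)=\alpha(V)=0$. Extend $\xi$ to a parallel section $\xi_\star$ of $\exp_x^*E$ over $T_x\Sigma$, which we also view as a parallel section of $\Phi^*E$. For a smooth function $F$ on $[0,\infty)$, define a current $W[F]$ of degree $1$ by
\[
\int_MW[F]\wedge\beta:=\int_{\mathcal C}F(t)\,\langle\xi_\star,\Phi^*\beta\rangle.
\]
As $\xi_\star$ and $d\Phi$ grow at most exponentially, this makes sense when $F$ decays at a large enough exponential rate.

In the absence of conjugate points, $\exp_x\colon T_x\Sigma\to\Sigma$ is an orientation-preserving covering. Taking for $\beta$ the pullback of a form on $\Sigma$ and changing variables, we get
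\begin{equation}
\label{eq:push}
\pi_*W[F](y)=\sum_{z\in\exp_x^{-1}(y)}F(|z|)\,\xi_\star(z)=\sum_{\gamma\in\mathcal P_{x,y}}F(\ell_g(\gamma))\,\tau_\rho(\gamma)\xi.
\end{equation}
The sum converges uniformly in $y$, because the universal cover has at most exponential volume growth. Since $z\mapsto F(|z|)$ is continuous, \eqref{eq:push} is a continuous section on all of $\Sigma$. The point $z=0$ accounts for the constant arc.

\begin{lem}
\label{lem:stokes}
For $\Re(s)\gg1$, the current $w(s):=W[e^{-st}]$ satisfies
\begin{equation}
\label{eq:stokes}
\pi_*w(s)=\eta(s),\qquad\iota_Xw(s)=0,\qquad dw(s)+s\,\alpha\wedge w(s)=-\delta,
\end{equation}
where $\delta$ is a current independent of $s$ with $\pi_*\delta=0$.
\end{lem}

\begin{proof}
The first identity is \eqref{eq:push}. The second holds because $X=d\Phi(\partial_t)$ is tangent to the cylinder. For a test $1$-form $\beta$, we use $\Phi^*\alpha=dt$ and Stokes' formula:
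\begin{align*}
\int_M(dw+s\,\alpha\wedge w)\wedge\beta&=\int_Mw\wedge(d\beta-s\,\alpha\wedge\beta)\\
&=\int_{\mathcal C}d\big(e^{-st}\langle\xi_\star,\Phi^*\beta\rangle\big)=-\int_{S_x\Sigma}\langle\xi,\beta\rangle.
\end{align*}
The last integral defines $\delta$. It vanishes when $\beta$ is pulled back from $\Sigma$.
\end{proof}

\subsection{Meromorphic continuation}
As in \cite{DR24}, we continue $w(s)$ with the resolvent.

\begin{prop}
\label{prop:mero}
The family of currents $w(s)$ extends meromorphically to $\CC$, and the coefficients of its polar part at $0$ lie in $\cH$. The family $\eta(s)$ extends meromorphically to $\CC$ with values in $C^0(\Sigma;E)$.
\end{prop}

\begin{proof}
Let $T>0$ and let $F$ be supported in $[T,T+1]$. Then $W[F]$ is a smooth density on an immersed surface. So it lies in $H^{-1}$, and its wavefront set is conormal to the planes $\RR X\oplus\RR\,d\varphi_tV$ with $t\geq T$. Since $V\notin E_s$, these planes approach $\RR X\oplus E_u$ uniformly as $t\to+\infty$. Fix $T$ so large that (a) gives $W[F]\in\cH$. The map $F\mapsto W[F]\in\cH$ is then continuous for the $C^\infty$ topology, by the closed graph theorem.

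Take $\kappa\in C^\infty(\RR)$ equal to $0$ for $t\leq T$ and to $1$ for $t\geq T+1$. The flow translates the cylinder, so $e^{-\tau\cL}W[F]=W[F(\cdot-\tau)]$ for $\tau\geq0$. Since $\int_0^\infty\kappa'(t-\tau)d\tau=\kappa(t)$, we find $R(s)W[\kappa'e^{-st}]=W[\kappa e^{-st}]$ for $\Re(s)\gg1$. Hence
\[
w(s)=W[(1-\kappa)e^{-st}]+R(s)W[\kappa'e^{-st}].
\]
The first term is entire, and its fiber integral is entire in $C^0$ by \eqref{eq:push}. The second term is meromorphic in $\cH$ on $\{\Re(s)>a-\vartheta N\}$, so its fiber integral is meromorphic in $C^0$ by (b). Finally, $N$ can be taken arbitrarily large.
\end{proof}

\section{Computing the value at zero}
\label{sec:value}

Consider the following system, whose unknowns are a current $u$ of degree $1$ on $M$ with $\WF(u)\subset E_u^*$, and a distributional section $h$ of $E$ over $\Sigma$:
\begin{equation}
\label{eq:system}
du=0,\qquad\iota_Xu=0,\qquad dh=\pi_*(\alpha\wedge u).
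\end{equation}
The first two equations imply $\cL u=0$. By Proposition \ref{prop:fredholm}(2), the wavefront condition may therefore be replaced by $u\in\cH$. The third equation shows that $dh$ is smooth, and so is $h$. We set
\[
\cZ_g:=\{\rho\in\cM_r:\text{\eqref{eq:system} has a solution }(u,h)\neq(0,0)\}.
\]

\begin{prop}
\label{prop:value}
If $\rho\notin\cZ_g$, then $\eta_{g,\rho,x,y}(s)=O(s)$ as $s\to0$, for all $x,y\in\Sigma$.
\end{prop}

\begin{proof}
Put $U(s):=sw(s)$. By \eqref{eq:stokes}, \eqref{eq:dpi} and analytic continuation,
\begin{equation}
\label{eq:family}
dU=-s(\alpha\wedge U+\delta),\qquad\iota_XU=0,\qquad d\eta=\pi_*(\alpha\wedge U).
\end{equation}
Suppose that the pair $(U(s),\eta(s))$ is not $O(s)$. Then, for some integer $k\geq0$,
\[
(u,h):=\lim_{s\to0}s^k\,(U(s),\eta(s))
\]
exists and is non-zero. Here $u$ is the coefficient of $s^{-k-1}$ in $w(s)$, so $u\in\cH$. Multiplying \eqref{eq:family} by $s^k$ and letting $s\to0$, we see that $(u,h)$ solves \eqref{eq:system}. This contradicts $\rho\notin\cZ_g$.

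Thus the Laurent coefficients of $\eta(s)$ of degree $\leq0$ vanish as distributions. They are continuous by Proposition \ref{prop:mero}, so they vanish at every $y$. As $x$ and $\xi$ were arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

\subsection{Unitary representations}
In this subsection, $\rho$ is unitary and fixes no non-zero vector. So $E$ carries a parallel Hermitian metric and has no non-zero parallel section, over $\Sigma$ or over $M$. We first recall two known lemmas, with their proofs.

\begin{lem}
\label{lem:smooth}
A smooth $E$-valued $1$-form $u$ on $M$ with $du=0$ and $\iota_Xu=0$ is zero.
\end{lem}

\begin{proof}
Since $\cL u=0$, we have $|u(Y)|=|u(d\varphi_tY)|$ for all $Y\in TM$. Letting $t\to\pm\infty$ shows that $u$ vanishes on $E_s$ and on $E_u$.
\end{proof}

The second lemma is a case of \cite[Lemma 2.3]{DZ17}. We prove it using Guillarmou's operator \cite{Gui17} and its non-negativity (see \cite{GL21}).

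\begin{lem}
\label{lem:regularity}
Let $\phi\in\mathcal D'(M;E)$ with $\WF(\phi)\subset E_u^*$. If $f:=\cL\phi$ is smooth and $\langle\phi,f\rangle_{L^2}=0$, then $\phi$ is smooth.
\end{lem}

\begin{proof}
The operator $\cL$ is skew-adjoint on $L^2(M;E)$. Let $R_\pm(s):=(s\pm\cL)^{-1}$, and let $\psi$ be a smooth section. By the spectral theorem, $sR_+(s)\psi$ and $sR_-(s)\psi$ have the same limit $\psi_0\in\ker\cL$ as $s\to0^+$. By Proposition \ref{prop:fredholm}(3), $\WF(\psi_0)\subset E_u^*\cap E_s^*=\emptyset$. Lemma \ref{lem:smooth} gives $d\psi_0=0$, so $\psi_0=0$. Thus $R_\pm$ have no pole at $0$. Since $\phi\in\cH_\cL$ for $N$ large, it follows that $\phi=R_+(0)f$.

The operator $Q:=R_+(0)+R_-(0)$ is the limit of $2s(s^2-\cL^2)^{-1}$ as $s\to0^+$. It therefore defines a non-negative Hermitian form on smooth sections. We have $\langle Qf,f\rangle_{L^2}=2\Re\langle\phi,f\rangle_{L^2}=0$, so $Qf=0$ by the Cauchy--Schwarz inequality. Then $\phi=-R_-(0)f$ has wavefront set in $E_u^*\cap E_s^*=\emptyset$.
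\end{proof}

\begin{prop}
\label{prop:unitary}
If $\rho$ is unitary and fixes no non-zero vector, then $\rho\notin\cZ_g$.
\end{prop}

\begin{proof}
Let $(u,h)$ solve \eqref{eq:system}. By \eqref{eq:dpi}, the section $\pi_*u$ is parallel, hence zero. Consider the average $\frac1{2\pi}\int_0^{2\pi}\sigma_\theta^*u\,d\theta$. It is closed and invariant by rotation. It is smooth because $\WF(u)\cap V^\perp=\emptyset$, and it vanishes on $V$ because $\pi_*u=0$. So it equals $\pi^*\omega$ for a smooth closed $E$-valued $1$-form $\omega$ on $\Sigma$. Since $\partial_\theta\sigma_\theta^*u=d(\sigma_\theta^*\iota_Vu)$, an integration by parts in $\theta$ gives
\[
u=\pi^*\omega+d\phi,\qquad\phi:=\frac1{2\pi}\int_0^{2\pi}\theta\,\sigma_\theta^*(\iota_Vu)\,d\theta.
\]
Here $\WF(\phi)=\WF(d\phi)\subset E_u^*$, and $\cL\phi=-\iota_X\pi^*\omega$ is smooth.

Let $\bar\omega$ be the closed $E^*$-valued form obtained from $\omega$ through the metric. We test the third equation of \eqref{eq:system} against it:
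\begin{align*}
0=\int_\Sigma dh\wedge\bar\omega=\int_M\alpha\wedge u\wedge\pi^*\bar\omega&=\int_M\alpha\wedge d\phi\wedge\pi^*\bar\omega\\
&=\int_M\phi\,d\alpha\wedge\pi^*\bar\omega=-\langle\phi,\cL\phi\rangle_{L^2}.
\end{align*}
We used that $\alpha\wedge\pi^*\omega\wedge\pi^*\bar\omega=0$, as all three factors vanish on $V$, and that $d\alpha\wedge\beta=\beta(X)\,\alpha\wedge d\alpha$ for any $1$-form $\beta$. By Lemma \ref{lem:regularity}, $\phi$ is smooth, and so is $u$. By Lemma \ref{lem:smooth}, $u=0$. Then $h$ is parallel, so $h=0$.
\end{proof}

\subsection{Varying the representation}

\begin{prop}
\label{prop:analytic}
The set $\cZ_g$ is a closed complex analytic subset of $\cM_r$.
\end{prop}

\begin{proof}
We work near an arbitrary $\rho_0\in\cM_r$, and first transfer \eqref{eq:system} to the fixed bundle $E_{\rho_0}$. Choose $p\in C_c^\infty(\widetilde\Sigma)$ with $\sum_\gamma p(\gamma^{-1}z)=1$, and set
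\[
G_\rho(z):=\sum_{\gamma\in\pi_1(\Sigma)}p(\gamma^{-1}z)\,\rho(\gamma)\rho_0(\gamma)^{-1}.
\]
Then $G_\rho(\gamma z)=\rho(\gamma)G_\rho(z)\rho_0(\gamma)^{-1}$ and $G_{\rho_0}=\mathrm{Id}$. For $\rho$ near $\rho_0$, we thus have an isomorphism $G_\rho\colon E_{\rho_0}\to E_\rho$, under which the operators of $E_\rho$ become
\[
d_\rho=d+A_\rho\wedge,\qquad\cL_\rho=\cL+\iota_X\pi^*A_\rho,\qquad A_\rho:=G_\rho^{-1}dG_\rho.
\]
The smooth form $A_\rho$ depends holomorphically on finitely many of the matrices $\rho(\gamma)$. Hence the same $a$, $N$, $\cH$ and $\cH_\cL$ serve for all $\rho$ near $\rho_0$. The solutions of \eqref{eq:system} form the kernel of
\[
P_\rho(u,h):=\big(\cL_\rho u,\ d_\rho h-\pi_*(\alpha\wedge u),\ d_\rho u,\ \iota_Xu\big),
\]
which is a holomorphic family of bounded operators
\[
\cH_\cL\oplus H^1(\Sigma)\longrightarrow\cH\oplus L^2(\Sigma)\oplus H^{-N-1}(M)\oplus H^{-N}(M).
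\]

For $u$ and $h$ orthogonal to the finite-dimensional kernels of $\cL$ and $d$, the Fredholm property and ellipticity give $\|u\|_{\cH_\cL}\leq C\|\cL u\|_\cH$ and $\|h\|_{H^1}\leq C\|dh\|_{L^2}$. Together with (b), this shows that the first two components of $P_{\rho_0}(u,h)$ control $(u,h)$ on a closed subspace of finite codimension. So $P_{\rho_0}$ has a finite-dimensional kernel $K$ and a closed range $I$.

Write $P_\rho$ in blocks $(P_{ij})\colon K^\perp\oplus K\to I\oplus I^\perp$. The block $P_{11}$ is invertible near $\rho_0$, and therefore
\[
\ker P_\rho\simeq\ker\big(P_{22}-P_{21}P_{11}^{-1}P_{12}\colon K\to I^\perp\big).
\]
In orthonormal bases, the last operator is a matrix with $\dim K$ columns and holomorphic entries. Near $\rho_0$, the set $\cZ_g$ is the common zero set of its minors of size $\dim K$, and is thus analytic.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
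Conjugate representations have isomorphic flat bundles, so $\cZ_g$ is invariant by conjugation. It is closed and analytic by Proposition \ref{prop:analytic}. Items (1) and (2) are Propositions \ref{prop:value} and \ref{prop:unitary}.

It remains to bound the codimension. Since $\Sigma$ is covered by a plane, it has positive genus, and $\pi_1(\Sigma)$ has a non-trivial unitary character. The sum of $r$ copies of this character lies outside $\cZ_g$ by (2), so $\cZ_g\neq\cM_r$. Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC96} proved that $\cM_r$ is an irreducible algebraic variety for every closed orientable surface. Its smooth locus is therefore connected and dense, and every proper closed analytic subset has codimension $\geq1$.
\end{proof}

\begin{rem}
Although Theorem \ref{theo:main} does not require it, the particular open set used in \cite{HLMT26} also avoids $\cZ_g$. On that set, $\rho$ is irreducible and non-trivial, and all generalized resonant $1$-forms at zero are closed. Let $(u,h)$ solve \eqref{eq:system}. The closed current $\alpha\wedge u$ has an exact fiber integral, so it is exact by the Gysin sequence. By \cite[Lemma 2.1]{DZ17}, $\alpha\wedge u=dv$ with $\WF(v)\subset E_u^*$. The spectral projector $\Pi$ at zero commutes with $d$ and fixes $\alpha\wedge u$, so $\alpha\wedge u=d\Pi v=0$. Hence $u=0$, and then $h=0$.
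\end{rem}

\end{document}
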